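\documentclass[12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{frontmatter}

\title{The Number of Weights of a Linear Code and the Strength of Assmus--Mattson Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a 1973 theorem of Delsarte, a linear code with dual distance $d$ has at least $(d-1)/2$ nonzero weights. We prove that it has almost twice as many. Every linear code in characteristic $p$, other than a binary even-weight code, has at least $d-cp\log d$ nonzero weights, where $c$ is an absolute constant. No condition is imposed on the length, the dimension or the order of the field. The bound is optimal up to the logarithmic term, since the extended Hamming codes have $d-2$ nonzero weights. It follows that the Assmus--Mattson theorem produces $t$-designs from a nontrivial binary code only for $t=O(\log d)$. In any fixed characteristic the same holds for nonbinary codes that are divisible or sufficiently long. We also prove that, for each $d$, the theorem applies with $t=4$ to only finitely many binary codes containing the all-one vector. Here $4$ cannot be replaced by $3$.
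\end{abstract}

\end{frontmatter}

\section{Introduction}

A family of $k$-subsets of an $n$-set is called a \emph{$t$-design} if all $t$-subsets lie in the same positive number of its members. A linear code $\C$ of length $n$ over $\gf(q)$ \emph{holds} a $t$-design at weight $k$ if the supports of its codewords of weight $k$ form one. Throughout, codes are linear, nonzero and different from the whole space, and $p$ is the characteristic of $\gf(q)$. We write $s$ for the number of nonzero weights of $\C$, and $d$ for its \emph{dual distance}, the minimum distance of $\C^\perp$. Logarithms without a subscript have base $2$.

There are two classical ways to show that a code holds designs \cite{DT}. One uses a multiply transitive group. Ding, Tang and Tonchev \cite{DTT} examined this method for $\PGL_2(\gf(2^m))$. They showed that the invariant codes of length $2^m+1$ in characteristic $2$ are trivial, and they obtained $3$-designs from codes in which only the supports are invariant. The reach of the method is known: by the classification of finite simple groups, a $6$-transitive group is symmetric or alternating.

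The other way is the theorem of Assmus and Mattson \cite{AM}. For $1\le t<d$, let us say that $\C$ \emph{satisfies $\AM(t)$} if it has at most $d-t$ weights in the interval $[1,n-t]$. The theorem then provides $t$-designs in $\C$ and in $\C^\perp$. The extended Golay codes satisfy $\AM(5)$, and the $[q+1,4,q-4]$ codes of \cite{DTT} satisfy $\AM(3)$. No nontrivial $6$-design has been obtained in this way, but the reach of this second method is not known.

Behind this lies a basic question: how few weights can a code of dual distance $d$ have? Delsarte \cite{Del73} proved that
\begin{equation}\label{eq:delsarte}
s\ge (d-1)/2 ,
\end{equation}
with equality exactly when $\C^\perp$ is perfect. The cases at or next to equality have been studied closely, in the work on perfect codes \cite{Tie}, uniformly packed codes \cite{vT} and extremal orthogonal arrays \cite{GS}. We know of no published general improvement of the factor $1/2$, and \eqref{eq:delsarte} leaves room for $t$ to be about $d/2$. The bound $t\le5$ has been established for codes with very few weights. Miezaki and Nakasora \cite{MN} and Bannai, Miezaki and Nakasora \cite{BMN2,BMN3} treated binary codes that contain the all-one vector and have at most six weights, and ternary codes with two or three weights.

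Our first aim is to answer the question up to a logarithmic term. Theorem \ref{thm:main} in Section \ref{sec:main} states that
\[
s\ \ge\ d-c\,p\log d
\]
for every code other than a binary even-weight code, with an absolute constant $c$. There are binary codes with $s=d-2$ and $d$ arbitrarily large.

Our second aim is to bound the strength of the designs given by the Assmus--Mattson theorem. Theorem \ref{thm:AM} shows that $\AM(t)$ forces $t=O(\log d)$ for every binary code other than an even-weight code. It also gives $t=O(p\log d)$ for nonbinary codes that are divisible or long. Theorem \ref{thm:four} shows that, for fixed $q$ and $d$, only finitely many codes with a codeword of weight at least $n-3$ satisfy $\AM(4)$. The infinite families of codes holding $4$-designs found by Tang and Ding \cite{TD} and by Baek and Kim \cite{BK} are defined over growing fields.

The proof of the main theorem has three parts. The first $d-1$ moments of the weight distribution are those of a binomial law, and they grow quickly in the $p$-adic sense. A distribution on $s+1$ integers cannot sustain this growth far beyond order $s$. This gives $d\le s+O(\log_q n)$ in Section \ref{sec:short}, which suffices for short codes. In Section \ref{sec:div} we show that, in a long code with large $d$ and $s\le d$, all weights are divisible by $p^2$. For such codes the dependence on $n$ is removed in Section \ref{sec:main}, by means of a differential equation modulo a power of $p$.

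Several ingredients have precedents. Valuations of products of consecutive integers occur in the nonexistence proofs for perfect codes \cite{Tie}. Ward \cite{Ward} used $p$-adic estimates to bound the dimension of a divisible code. The divisibility of projective two-weight codes is due to Delsarte \cite{Del72}. Differentiating a congruence to exploit a gap in its coefficients is familiar from the theory of lacunary polynomials \cite{Redei}.

\section{Preliminaries}

\subsection{Moments of the weight distribution}

We fix the notation
\[
q=p^m,\qquad \theta=\frac{q-1}{q},\qquad e=\left\lfloor\frac{d-1}{2}\right\rfloor,\qquad (x)_i=x(x-1)\cdots(x-i+1).
\]
Let $W$ be the set of weights of $\C$, including $0$, so that $|W|=s+1$. Let $\xi$ be the weight of a uniformly random codeword. Any $d-1$ coordinates of this codeword are independent and uniform. Hence the moments of $\xi$ of order less than $d$ are those of the binomial law with parameters $n$ and $\theta$. Equivalently,
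\begin{equation}\label{eq:moments}
\E\,(\xi)_i=\theta^i(n)_i\qquad(0\le i\le d-1).
\end{equation}

\subsection{The Assmus--Mattson theorem}

If $\C$ satisfies $\AM(t)$, then $s\le d$, and $\C$ satisfies $\AM(t')$ for $1\le t'\le t$. Our proofs need only the following part of the theorem \cite{AM}; see also \cite[Section 8.4]{HP}.

\begin{theorem}\label{thm:AMclassical}
Let $\C$ be a binary code satisfying $\AM(t)$. Then $\C$ holds a $t$-design at every weight $k\in W$ with $t\le k\le n-t$.
\end{theorem}

\subsection{Characters and Krawtchouk polynomials}

For $y\in\gf(q)^n$ and $x\in\C$ put $\chi_y(x)=\exp\big(2\pi\sqrt{-1}\,\mathrm{Tr}_{q/p}(y\cdot x)/p\big)$. These are all the characters of $\C$, and $\chi_y=\chi_{y'}$ if and only if $y-y'\in\C^\perp$. The Krawtchouk polynomials \cite[Chapter 5]{MS} satisfy
\begin{equation}\label{eq:K}
K_j(\wt(x))=\sum_{\wt(y)=j}\chi_y(x)
\end{equation}
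and, with $K_{-1}=0$ and $K_0=1$,
\begin{equation}\label{eq:rec}
(j+1)K_{j+1}(X)=\big(q(\theta n-X)-(q-2)j\big)K_j(X)-(q-1)(n-j+1)K_{j-1}(X).
\end{equation}
In particular, the function $q\cdot\wt=(q-1)n-K_1(\wt)$ is an integer combination of characters.

\subsection{Valuations}

Let $v$ be the $p$-adic valuation, with $v(p)=1$. For a nonzero integer $x$ let $[x]=p^{v(x)}$. We use the estimate $v(l!)\le l/(p-1)$, and for $p=2$ also $v(l!)\ge(l-1)/2$.

\begin{lemma}\label{lem:consecutive}
Let $x_1,\dots,x_l$ be consecutive positive integers, $l\ge1$, and let $x_j$ have the largest valuation among them. Then $v(x_i)\le v(i-j)$ for $i\ne j$, and
\[
v(l!)\le v(x_1\cdots x_l)\le v(x_j)+\frac{l-1}{p-1}.
\]
\end{lemma}

\begin{proof}
The number $[x_i]$ divides $x_i$ and $x_j$, hence also $i-j$. So the factors other than $x_j$ contribute at most $v\big((j-1)!\,(l-j)!\big)\le(l-1)/(p-1)$. Finally, $l!$ divides the product.
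\end{proof}

\begin{lemma}\label{lem:reduction}
Let $U$ be a set of $N$ integers and $\mu:U\to\Q$. Write $\mu(F)=\sum_{u\in U}\mu(u)F(u)$. Let $F_0,\dots,F_{N-1}\in\Z[X]$ be monic with $\deg F_i=i$. Then $v(\mu(F))\ge\min_{i<N}v(\mu(F_i))$ for every $F\in\Z[X]$.
\end{lemma}

\begin{proof}
The remainder of $F$ modulo $\prod_{u\in U}(X-u)$ is an integer combination of the $F_i$.
\end{proof}

\section{A bound on the dual distance involving the length}\label{sec:short}

The purpose of this section is to prove that $d\le s+O(\log_q n)$. For nonbinary codes this takes a few lines.

\begin{lemma}\label{lem:q3}
If $q\ge3$, then $d\le s+1+2\log_q n$.
\end{lemma}

\begin{proof}
Assume $d-1>s$. By Lemma \ref{lem:reduction}, there is $i\le s$ with $v(\E(\xi)_{d-1})\ge v(\E(\xi)_i)$. Put $l=d-1-i$. By \eqref{eq:moments}, $q^l$ divides $(n-i)_l$. Since $q\ge3$, we have $1/(p-1)\le m/2$. Lemma \ref{lem:consecutive} now gives $lm\le\log_p n+lm/2$. Hence $d-1-s\le l\le2\log_q n$.
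\end{proof}

This argument gives nothing for $q=2$. There we treat even and odd weights separately, using the polynomials
\[
\varphi_{i,j}(X)=\Big(\frac X2\Big)_i\Big(\frac{X-1}{2}\Big)_j .
\]
Their means have a product form.

\begin{lemma}\label{lem:product}
Let $q=2$ and $d\le n/2$. For $i+j\le d-1$, the mean $\E\,\varphi_{i,j}(\xi)$ equals
\[
g(i,j)=\frac{n!\,(n-i-j-1)!}{4^{i+j}\,(n-2i)!\,(n-2j-1)!}.
\]
\end{lemma}

\begin{proof}
If $i\in\{j,j+1\}$, then $\varphi_{i,j}=2^{-(i+j)}(X)_{i+j}$, and both numbers equal $4^{-(i+j)}(n)_{i+j}$. In general,
\[
\varphi_{i+1,j}-\varphi_{i,j+1}=\big(j-i+\tfrac12\big)\varphi_{i,j}.
\]
The numbers $g(i,j)$ obey the same relation, because
\[
\frac{g(i+1,j)-g(i,j+1)}{g(i,j)}=\frac{(n-2i)_2-(n-2j-1)_2}{4(n-i-j-1)}=j-i+\tfrac12 .
\]
Induction on $i+j$ finishes the proof.
\end{proof}

For $i'\le i$, $j'\le j$ and $l=(i-i')+(j-j')$ we thus have
\begin{equation}\label{eq:ratio}
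\frac{g(i',j')}{g(i,j)}=\frac{4^l\,(n-i'-j'-1)_l}{(n-2i')_{2(i-i')}\,(n-2j'-1)_{2(j-j')}} .
\end{equation}

\begin{lemma}\label{lem:q2}
If $q=2$ and $d\le n/2$, then $d\le s+3+8\log n$.
\end{lemma}

\begin{proof}
Let $W$ have $N_0$ even and $N_1$ odd elements. Assume $d\ge s+2$, and put
\[
h=\lfloor(d-s-2)/2\rfloor,\qquad i=N_0+h,\qquad j=N_1+h .
\]
Then $i+j\le d-1$. Let $r_0\in\Z[X]$ be the remainder of $(X)_i$ modulo the product of $X-w/2$ over the even $w\in W$. Let $r_1\in\Z[X]$ be the remainder of $(X)_j$ modulo the product of $X-(w-1)/2$ over the odd $w\in W$. The polynomial
\[
\left(\Big(\frac X2\Big)_i-r_0\Big(\frac X2\Big)\right)\left(\Big(\frac{X-1}2\Big)_j-r_1\Big(\frac{X-1}2\Big)\right)
\]
vanishes on $W$. Expand $r_0$ and $r_1$ in falling factorials and take means. This expresses $g(i,j)$ as an integer combination of numbers $g(i',j')$ with $i'\le i$ and $j'\le j$, each having $i'<N_0$ or $j'<N_1$.

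For one such pair the ratio \eqref{eq:ratio} therefore has valuation at most $0$, and for this pair $l\ge h+1$. By Lemma \ref{lem:consecutive}, the valuation is at least
\[
2l+\frac{l-1}{2}-(2l+2\log n).
\]
Hence $(d-s-3)/2\le h\le l-1\le4\log n$.
\end{proof}

In the remaining case $\C^\perp$ is very small, and almost every integer up to $n$ is a weight.

\begin{lemma}\label{lem:plotkin}
If $q=2$, $d>n/2$ and $\C$ is not the even-weight code, then $d\le s+17\log n$.
\end{lemma}

\begin{proof}
The all-one vector is not in $\C^\perp$, since otherwise $d>n/2$ would make it the only nonzero word. So $d\le n-1$. The Plotkin bound gives $|\C^\perp|\le2d/(2d-n)\le n+1$.

Let $0<i<n$, let $x$ be a uniformly random vector of weight $i$, and put $\beta_y=\E(-1)^{y\cdot x}$. Then $i\in W$ if and only if $\sum_{y\in\C^\perp}\beta_y>0$. For nonzero $y\in\C^\perp$ choose $n-\wt(y)$ disjoint pairs of coordinates, each with exactly one member in the support of $y$. Exchanging the entries of $x$ in the first pair on which they differ reverses the sign of $(-1)^{y\cdot x}$. Hence $|\beta_y|$ is at most the probability that $x$ is constant on every pair.

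A single pair shows that $|\beta_y|\le1-2/n$. For all nonzero $y$ but at most one there are at least $n/4$ pairs, because $d>n/2$. A vector with independent entries of mean $i/n$ has weight $i$ with probability at least $1/(n+1)$. So for these $y$,
\[
|\beta_y|\le(n+1)\Big(1-\frac{2i(n-i)}{n^2}\Big)^{n/4}\le(n+1)\exp\big(-\min(i,n-i)/4\big).
\]
Thus $\sum_y\beta_y\ge2/n-n(n+1)\exp(-\min(i,n-i)/4)$, which is positive when $\min(i,n-i)>12\ln n$. It follows that $s\ge n-1-24\ln n\ge d-17\log n$.
\end{proof}

Lemmas \ref{lem:q3}, \ref{lem:q2} and \ref{lem:plotkin} together yield the following theorem.

\begin{theorem}\label{thm:short}
Every code other than a binary even-weight code satisfies $d\le s+3+17\log_q n$.
\end{theorem}

\section{Divisibility of long codes with few weights}\label{sec:div}

In this section we show that the weights of a long code with large $d$ and $s\le d$ lie in one residue class modulo $p^2$. Every class that occurs needs about $e$ weights, and the class of $0$ needs about $7e/6$. As there are at most $2e+3$ weights, there is no room for two classes.

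The first lemma is due to Delsarte \cite{Del73}.

\begin{lemma}\label{lem:size}
If $\C'$ is a subcode of $\C$ with set of nonzero weights $W'$, then $|\C'|$ divides $q^{|W'|}\prod_{w\in W'}w$.
\end{lemma}

\begin{proof}
The function $\prod_{w\in W'}(qw-q\cdot\wt)$ on $\C'$ is an integer combination of characters, so its mean is an integer. It vanishes at every nonzero codeword.
\end{proof}

The next lemma combines Parseval's identity with a bound on the denominators of Fourier coefficients. This device is known from the study of Boolean functions \cite{GOSSW}.

\begin{lemma}\label{lem:fourier}
Let $\emptyset\ne Z\subseteq W$, and let $r\ge0$ be an integer. Suppose that $F\in\Q[X]$ has degree at most $s$, has coefficients of valuation at least $-r$, and equals $1$ on $Z$ and $0$ on $W\setminus Z$. Then
\[
\big|\E\big(K_j(\xi)\mid\xi\in Z\big)\big|\le p^rq^s(qn)^{\max(j-e,0)}\qquad(0\le j\le n).
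\]
\end{lemma}

\begin{proof}
Write $f=F(\wt)=\sum_\chi\hat f(\chi)\chi$ and $B=p^rq^s$. Since $q\cdot\wt$ is an integer combination of characters, each $\hat f(\chi)$ is rational and $v(B\hat f(\chi))\ge0$. Since $f$ takes only the values $0$ and $1$, the number $|\C|\hat f(\chi)$ is an algebraic integer, and so the denominator of $\hat f(\chi)$ is a power of $p$. Hence $B\hat f(\chi)\in\Z$, and
\[
\sum_\chi|\hat f(\chi)|\le B\sum_\chi\hat f(\chi)^2=B\Pr(\xi\in Z).
\]
Two distinct vectors in a coset of $\C^\perp$ are at distance more than $2e$. A coset therefore contains at most one vector of weight $j$ if $j\le e$. If $j>e$, it contains at most $(qn)^{j-e}$, because each is determined by the positions and values of its first $j-e$ nonzero entries. By \eqref{eq:K}, the mean of $fK_j(\wt)$ is at most $(qn)^{\max(j-e,0)}\sum_\chi|\hat f(\chi)|$ in absolute value. Now divide by $\Pr(\xi\in Z)$.
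\end{proof}

We will compare this upper bound with the following lower bound.

\begin{lemma}\label{lem:kraw}
Let $e\ge1$ and $n\ge(40q)^2e$. For real $w$ put $\lambda=\max\big(|w-\theta n|/e,\sqrt{n/e}\,\big)$. Then
\[
\max_{j\le e}|K_j(w)|\ge\Big(\frac{\lambda}{320q}\Big)^{e-1}.
\]
\end{lemma}

\begin{proof}
Put $x=|w-\theta n|$. We choose a number $\kappa\ge\max\big(1,\lambda/(320q)\big)$, and let $j\in\{0,\dots,e\}$ maximise $|K_j(w)|\kappa^{-j}$. The maximum is at least $1$, so it suffices to show that $j\ge e-1$.

If $x\ge8\sqrt{en}$, take $\kappa=x/(4e)$. Were $j<e$, then \eqref{eq:rec} would give
\[
\tfrac78qx\le q(x-e)\le e\kappa+qn/\kappa\le\tfrac18qx+\tfrac1{16}qx,
\]
which is false.

If $x<8\sqrt{en}$, take $\kappa=\sqrt{n/e}/(40q)$. Were $j<e-1$, then \eqref{eq:rec} with $j+1$ in place of $j$ would give
\[
\tfrac12n\le(q-1)(n-j)\le q(x+e)\kappa+e\kappa^2\le\tfrac9{40}n+\tfrac1{1600}n,
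\]
which is also false.
\end{proof}

\begin{lemma}\label{lem:pparts}
Let $e\ge1$ and $\lambda\ge1$. Let $x_1,\dots,x_k$ be distinct nonzero integers of absolute value at most $n$ that lie in an interval of length $2e\lambda$. Then $\prod_i[x_i]\le n\exp(2e)\lambda^k$.
\end{lemma}

\begin{proof}
Assume $k\ge1$ and $[x_1]\ge\dots\ge[x_k]$. The numbers $x_1,\dots,x_l$ are distinct multiples of $[x_l]$, so $(l-1)[x_l]\le2e\lambda$. The product is therefore at most $n(2e\lambda)^{k-1}/(k-1)!$.
\end{proof}

We come to the divisibility theorem.

\begin{theorem}\label{thm:div}
There is an absolute constant $A\ge 13$ with the following property. If $d\ge A$, $s\le d$ and $n\ge q^Ad$, then all weights of $\C$ are divisible by $p^2$.
\end{theorem}

\begin{proof}
The constants implied by $O(\cdot)$ in this proof are absolute and do not depend on $A$. Put $\Lambda=n/e\ge q^A$. We have $s\le2e+2$ and $e\ge A/3$, so a bounded quantity is $O(e/A)$. The bound in Lemma \ref{lem:pparts} is at most $q^{O(e)}\Lambda\lambda^k$.

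\emph{Step 1. A residue class modulo $p^2$ that meets $W$ contains at least $e-O(e/A)$ elements of $W$.}

Let it contain $k$ elements of $W$. Let $w$ be one of them that is farthest from $\theta n$, and define $\lambda$ as in Lemma \ref{lem:kraw}. Apply Lemma \ref{lem:fourier} with $Z=\{w\}$ and $F=\prod_{w'\in W\setminus\{w\}}(X-w')/(w-w')$. Together with Lemma \ref{lem:kraw}, this gives
\[
\Big(\frac{\lambda}{320q}\Big)^{e-1}\le q^s\prod_{w'\in W\setminus\{w\}}[w-w'].
\]
A weight $w'$ outside the class contributes a factor at most $p$. For the weights inside the class, the differences $w-w'$ lie in an interval of length $2e\lambda$. Since $\Lambda\le\lambda^2$, Lemma \ref{lem:pparts} gives $\lambda^{e-1}\le q^{O(e)}\lambda^{k+2}$. The claim follows from $\lambda\ge q^{A/2}$.

\emph{Step 2. At least $7e/6-O(e/A)$ weights are divisible by $p^2$.}

Call a weight $w$ \emph{near} if $|w-\theta n|\le e\Lambda^{3/4}$, and \emph{far} otherwise. The weight $0$ is far. Among the nonzero weights divisible by $p^2$, let $k_1$ be near and $k_2$ far.

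Since $2e<d$, the central moment of $\xi$ of order $2e$ is that of the binomial law. By Hoeffding's inequality \cite{Hoe}, that law deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/n)$. Hence
\[
\E(\xi-\theta n)^{2e}\le2\,e!\,(n/2)^e\le(en)^e .
\]
By Markov's inequality, the set $\Phi$ of codewords of far weight satisfies $|\Phi|\le\Lambda^{-e/2}|\C|$.

Let $\C'$ be a maximal subcode with $\C'\cap\Phi=\{0\}$. As $\Phi$ is closed under scalar multiplication, maximality implies $\C=\C'+\Phi$. So $|\C'|\ge\Lambda^{e/2}$. Moreover $|\C|\ge\binom ne\ge\Lambda^e$, since the characters $\chi_y$ with $\wt(y)=e$ are distinct.

Apply Lemma \ref{lem:size} to $\C'$ and to $\C$, whose orders are powers of $p$. A weight not divisible by $p^2$ contributes a factor at most $p$. For the other weights use Lemma \ref{lem:pparts}, with $\lambda=\Lambda^{3/4}$ for the near ones and $\lambda=\Lambda$ for the far ones. We obtain
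\[
\Lambda^{e/2}\le q^{O(e)}\Lambda^{1+3k_1/4},\qquad \Lambda^{e}\le q^{O(e)}\Lambda^{2+3k_1/4+k_2}.
\]
Therefore $k_1\ge2e/3-O(e/A)$ and $3k_1/4+k_2\ge e-O(e/A)$. Adding a quarter of the first inequality to the second proves the claim.

\emph{Step 3.} If some weight is not divisible by $p^2$, then Steps 1 and 2 give
\[
2e+3\ge|W|\ge\frac{13}{6}e-O(e/A).
\]
This is impossible when $A$ is large enough.
\end{proof}

\section{A bound on the dual distance independent of the length}\label{sec:main}

It remains to treat divisible codes. Until the end of Proposition \ref{prop:divisible} we assume that $d\ge2$ and that one of the following holds:
\begin{enumerate}
\item[(I)] $q\ge3$ and all weights are divisible by $p$; or
\item[(II)] $q=2$, $d\le n/2$ and all weights are divisible by $4$.
\end{enumerate}
Put $\eta=\xi$ in case (I) and $\eta=\xi/2$ in case (II), and let
\[
N=s+1,\qquad D=d-1,\qquad \ell=\log(2D),\qquad a_i=\E\,(\eta)_i\quad(i\ge0).
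\]
The set $U$ of values of $\eta$ consists of $N$ multiples of $p$.

The following lemma says that, up to an error $\ell$, the valuations of $a_0,\dots,a_D$ decrease steadily except at one place.

\begin{lemma}\label{lem:steep}
There is an integer $J$ with $0\le J<D$ such that
\begin{equation}\label{eq:steep}
v(a_i)\ge v(a_k)+\frac{k-i}{2}-\ell
\end{equation}
whenever $0\le i\le k\le J$ or $J<i\le k\le D$.
\end{lemma}

\begin{proof}
Put $l=k-i$, which we may assume to be positive.

In case (I), let $J\in[0,D-1]$ maximise $v(n-J)$. By Lemma \ref{lem:consecutive}, $v(n-j)\le\ell$ for all other $j$ in this range. We have $a_k/a_i=\theta^l(n-i)_l$, and $n-J$ is not among the factors of $(n-i)_l$. Hence $v(a_k/a_i)\le-lm+\ell+lm/2\le\ell-l/2$.

In case (II), let $j_0\in[0,2D-1]$ maximise $v(n-j_0)$, and put $J=\lfloor j_0/2\rfloor$. Again $v(n-j)\le\ell$ for all other $j$ in the range. Here $a_i=g(i,0)$, so \eqref{eq:ratio} gives $a_i/a_k=4^l(n-i-1)_l/(n-2i)_{2l}$. The factor $n-j_0$ does not occur in the denominator. Hence $v(a_i/a_k)\ge2l+(l-1)/2-(\ell+2l-1)\ge l/2-\ell$.
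\end{proof}

\begin{proposition}\label{prop:divisible}
In cases (I) and (II), $d\le s+5+(p+12)\log(2d)$.
\end{proposition}

\begin{proof}
Let $K$ be the least integer with $p^K>D$, so that $1\le K\le\ell$. Put $h=\lceil4\ell\rceil$. It suffices to prove that $D-N\le pK+3h$. Suppose instead that
\begin{equation}\label{eq:gap}
D-N>pK+3h .
\end{equation}
Let $J$ be as in Lemma \ref{lem:steep}.

\emph{Step 1. We have $J>2h$.}

If $D\le N+J$, this follows from \eqref{eq:gap}. Otherwise apply Lemma \ref{lem:reduction} with $\mu(u)=\Pr(\eta=u)\,(u)_{J+1}$ and $F_i=(X-J-1)_i$. It gives $v(a_D)\ge v(a_i)$ for some $i$ with $J<i\le J+N$. Then $D-i\le2\ell$ by \eqref{eq:steep}, and so $J\ge D-N-2\ell>2h$.

\emph{Step 2. The generating function of the moments modulo $p^K$.}

Choose an integer $r$ such that the numbers $b_i=p^ra_i$ satisfy $\min_{i<N}v(b_i)=0$. By Lemma \ref{lem:reduction}, $v(b_i)\ge0$ for all $i\ge0$. Taking $k=J$ and $k=D$ in \eqref{eq:steep}, we find that
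\begin{equation}\label{eq:vanish}
b_i\equiv0\pmod{p^K}\qquad\text{if } i\le J-h\ \text{ or }\ J<i\le D-h .
\end{equation}
Some $b_{i_0}$ with $i_0<N$ has valuation $0$. Since $N\le D-h$, we must have $J-h<i_0\le J$. In particular,
\begin{equation}\label{eq:Jsmall}
J<N+h\le D-h .
\end{equation}

Put $R(z)=\prod_{u\in U}(z-u)$ and $G(z)=(z)_{J+1}$, and let
\[
P(z)=\sum_{J-h<i\le J}b_i\,(z-i-1)_{J-i}.
\]
Then $\deg P<h$. Also $P\not\equiv0\pmod p$, because $v(b_{i_0})=0$ and the falling factorials in the sum are monic of distinct degrees.

The telescoping identity $1/(z-u)=\sum_{i\ge0}(u)_i/(z)_{i+1}$ gives
\[
S(z):=p^r\,\E\,\frac1{z-\eta}=\sum_{i\ge0}\frac{b_i}{(z)_{i+1}} .
\]
As a series in $z^{-1}$, $S$ has $p$-integral coefficients. Hence $Q=RS$ is a polynomial with $p$-integral coefficients.

We now work in the ring $L=(\Z/p^K\Z)((z^{-1}))$. The degree of an element of $L$ is the largest exponent of $z$ that occurs in it. An element is a unit if it is nonzero modulo $p$, so $R$, $G$ and $P$ are units. The terms of $S$ with $J-h<i\le J$ add up to $P/G$. By \eqref{eq:vanish}, $\deg(S-P/G)<-(D-h)$. Put
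\[
Y=R/G,\qquad T=Q-YP=R\,(S-P/G).
\]
By \eqref{eq:gap},
\begin{equation}\label{eq:degT}
\deg T<-pK-2h .
\end{equation}

\emph{Step 3. We have $T\equiv0\pmod p$.}

Let $\Omega=(z^p-z)^K$, a unit of $L$. For every integer $\alpha$ we have $\Omega(\alpha)\equiv0\pmod{p^K}$, so $\Omega/(z-\alpha)$ is a polynomial in $L$. The logarithmic derivative $Y'/Y$ is a sum of terms $\pm1/(z-\alpha)$ with $\alpha\in\Z$. Hence $\Theta=\Omega Y'/Y$ is a polynomial of degree less than $pK$. For $F\in L$ define
\[
\mathcal D(F)=\Omega PF'-(\Theta P+\Omega P')F=\Omega YP^2\Big(\frac F{YP}\Big)'.
\]
The second expression shows that $\mathcal D(YP)=0$, so $\mathcal D(T)=\mathcal D(Q)$. The first expression shows that $\mathcal D(Q)$ is a polynomial and, by \eqref{eq:degT}, that $\mathcal D(T)$ has negative degree. Both are therefore zero, and the derivative of $T/(YP)$ vanishes in $L$. Consequently, every exponent that occurs in $T/(YP)$ modulo $p$ is a multiple of $p^K$.

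Suppose that $T\not\equiv0\pmod p$, and consider the degree of the rational function
\[
\frac T{YP}=\frac{QG-RP}{RP}
\]
over $\gf(p)$. The right side shows that it is at least $-(N+h)$, which exceeds $-p^K$. By \eqref{eq:Jsmall}, $YP$ has degree at least $N-J-1\ge-h$ over $\gf(p)$. So the left side has negative degree, by \eqref{eq:degT}. The degree is thus not a multiple of $p^K$, a contradiction.

\emph{Step 4.} Step 3 says that $QG\equiv RP\pmod p$. All roots of $R$ are multiples of $p$, so $R\equiv z^N\pmod p$. At least $J/2$ of the roots $0,1,\dots,J$ of $G$ are not multiples of $p$. The product of the corresponding linear factors divides the nonzero polynomial $P$ over $\gf(p)$. Hence $J/2<h$, contrary to Step 1.
\end{proof}

The main theorem is now within reach.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds. Let $\C$ be a linear code over a finite field of characteristic $p$, with $s$ nonzero weights and dual distance $d$. Unless $\C$ is a binary even-weight code,
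\[
s\ge d-c\,p\log d .
\]
\end{theorem}

\begin{proof}
Let $A$ be as in Theorem \ref{thm:div}, and take $c\ge A$. The inequality is then trivial if $d<A$ or $s>d$, so assume $d\ge A$ and $s\le d$. If $n<q^Ad$, then Theorem \ref{thm:short} gives $d\le s+3+17(A+\log d)$. If $n\ge q^Ad$, then $d\le n/2$, and all weights are divisible by $p^2$ by Theorem \ref{thm:div}. In this case Proposition \ref{prop:divisible} applies.
\end{proof}

\begin{example}
The even-weight code of length $n$ has $d=n$ and $s=\lfloor n/2\rfloor$, so it has to be excluded. The extended Hamming code of length $n=2^k\ge8$ has the nonzero weights $4,6,\dots,n-4$ and $n$. Its dual distance is $n/2$, so $s=d-2$. The extended binary Golay code has $s=d-4$.
\end{example}

The covering radius of a completely regular linear code equals the number of nonzero weights of its dual. The same is true, more generally, of linear codes that are uniformly packed in the wide sense \cite{BRZ}. Theorem \ref{thm:main} therefore has the following consequence.

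\begin{corollary}\label{cor:CR}
Let a linear code in characteristic $p$ with minimum distance $d$ be uniformly packed in the wide sense. Unless it is a binary repetition code, its covering radius is at least $d-cp\log d$.
\end{corollary}

\section{On the strength of the designs given by the Assmus--Mattson theorem}\label{sec:AM}

The condition $\AM(t)$ puts no restriction on the weights above $n-t$. To apply Theorem \ref{thm:main}, we must show that many of these integers are not weights. Some hypothesis is needed for this, since an MDS code satisfies $\AM(t)$ for every $t<d$.

\begin{theorem}\label{thm:AM}
There is an absolute constant $c'$ such that a code $\C$ satisfying $\AM(t)$ has
\[
t\le c'p\log d
\]
in each of the following cases:
\begin{enumerate}
\item[(I)] $q=2$ and $\C$ is not the even-weight code;
\item[(II)] $q\ge3$ and the weights of $\C$ have a common divisor greater than $1$;
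\item[(III)] $q\ge3$ and $n\ge q^Ad$, with $A$ as in Theorem \ref{thm:div}.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (II), at most $\lceil t/2\rceil$ of the integers $n-t+1,\dots,n$ are weights. So $s\le d-\lfloor t/2\rfloor$, and Theorem \ref{thm:main} applies. In case (III), either $t<d<A$, or Theorem \ref{thm:div} puts us in case (II).

In case (I), put $t_0=\lfloor t/3\rfloor$. We may assume $t_0\ge2$. Let $\delta$ be the minimum weight of $\C$. We claim that $\delta\ge2t_0-2$.

Suppose not, and put $t_1=\min(t_0,\delta)$. Since $3t_0\le n$, we have $t_1\le\delta\le n-t_1$. By Theorem \ref{thm:AMclassical}, $\C$ holds a $t_1$-design at weight $\delta$. Take $t_1-1$ points of a block and one point outside it. They lie in a second block. The sum of the two corresponding codewords is nonzero and has weight at most $2(\delta-t_1+1)$, so $\delta\ge2t_1-2$. Thus $t_1\ne t_0$, which means that $t_1=\delta\le2$. Then $\C$ contains all vectors of weight $\delta$, and hence the even-weight code. This is excluded, and the claim follows.

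Two words of weight at least $n-t_0+2$ are at distance at most $2t_0-4$. So $\C$ has at most one such word. Together with $\AM(t_0)$, this gives $s\le d-t_0+2$, and Theorem \ref{thm:main} applies again.
\end{proof}

For fixed $d$ and codes with a word of almost full weight, the logarithm can be replaced by the best possible constant.

\begin{theorem}\label{thm:four}
For each $q$ and $d$, only finitely many codes over $\gf(q)$ with dual distance $d$ satisfy $\AM(4)$ and have a codeword of weight at least $n-3$. In particular, for each $d$, only finitely many binary codes with dual distance $d$ contain the all-one vector and satisfy $\AM(4)$.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of such codes with $n\to\infty$. Then $d\ge5$ and $s\le d$. We pass to subsequences freely. Thus we may assume that $s$ is constant, that $n$ tends to a limit $\nu$ in the compact ring $\Z_p$ of $p$-adic integers, and that the weights $0=w_0<w_1<\dots<w_s$ tend to limits $\omega_0=0,\omega_1,\dots,\omega_s$ in $\Z_p$.

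\emph{Step 1. All $\omega_i$ are zero.}

Suppose that the $\omega_i$ take at least two values. Let $\omega$ be one of them, and put
\[
Z=\{w_i:\omega_i=\omega\},\qquad R_1=\prod_{w\in Z}(X-w),\qquad R_2=\prod_{w\in W\setminus Z}(X-w).
\]
The resultant $\rho$ of $R_1$ and $R_2$ has bounded valuation along the sequence. Write $\rho=V_1R_1+V_2R_2$ with $V_1,V_2\in\Z[X]$ and $\deg V_2<\deg R_1$. Lemma \ref{lem:fourier} applies to $F=V_2R_2/\rho$ with bounded $r$. It shows that $n^{-j/2}\,\E(K_j(\xi)\mid\xi\in Z)$ tends to $0$ for $1\le j<2e$ and is bounded for $j=2e$.

Put $y=q(\theta n-\xi)/\sqrt{(q-1)n}$. By \eqref{eq:rec}, $j!\,((q-1)n)^{-j/2}K_j(\xi)$ is a monic polynomial in $y$. Its coefficients tend to those of the Hermite polynomial $H_j$, where $H_0=1$ and $H_{j+1}=yH_j-jH_{j-1}$. So, conditionally on $\xi\in Z$, the moments of $y$ of order less than $2e$ tend to those of the standard normal law, and the moment of order $2e$ is bounded.

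We may assume that each value of $y$ converges in $[-\infty,\infty]$, and that its conditional probability converges. Because the moment of order $2e$ is bounded, the values with an infinite limit contribute nothing to the lower moments in the limit. The finite limits thus carry a law with the normal moments up to order $2e-1$. This law has at least $e$ atoms. Otherwise the square of a nonzero polynomial of degree less than $e$ would have mean zero under the normal law.

Hence $Z$ contains $e$ weights of the form $\theta n+O(\sqrt n)$, and these lie in $[1,n-4]$ for large $n$. Two choices of $\omega$ give $2e\ge d-2$ weights in this interval, contrary to $\AM(4)$.

\emph{Step 2. Passage to the limit in the moment identities.}

We may assume that the set of $j\in\{0,1,2,3\}$ with $n-j\in W$ is constant along the sequence. It is nonempty, and by Step 1 each of its elements equals $\nu$. So $\nu\in\{0,1,2,3\}$, exactly one weight exceeds $n-4$, and $s\le d-3$.

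Define $P_j\in\Q[x]$ for $j\ge1$ by
\[
(1-\theta+\theta\exp z)^x=1+\sum_{j\ge1}xP_j(x)\frac{z^j}{j!}.
\]
Then $\E\,\xi^j=nP_j(n)$ for $1\le j\le d-1$. For $k=1,2$, expand the identity
\[
\E\Big(\xi^k\prod_{i=1}^s(\xi-w_i)\Big)=0,
\]
divide by $n$ and take the $p$-adic limit. Since all $w_i$ tend to $0$, we get
\[
P_{s+1}(\nu)=P_{s+2}(\nu)=0 .
\]

If $\nu\ge1$, then $\nu P_j(\nu)$ is a moment of a binomial law and is positive. So $\nu=0$. Now $P_j(0)$ is the $j$-th cumulant $\kappa_j(\theta)$ of the Bernoulli law. As polynomials in $\theta$, these cumulants satisfy
\[
\kappa_1=\theta,\qquad\kappa_{j+1}=\theta(1-\theta)\kappa_j' .
\]
By Rolle's theorem and induction, $\kappa_j$ has degree $j$ and has $j$ simple roots in $[0,1]$. Hence $\kappa_{s+1}$ and $\kappa_{s+2}$ have no common root in $(0,1)$. This is a contradiction.
\end{proof}

\begin{example}
The first-order Reed--Muller codes of length at least $8$ contain the all-one vector and satisfy $\AM(3)$ with $d=4$. So do the duals of the extended double- and triple-error-correcting BCH codes of length $2^k$, for odd $k\ge5$, with $d=6$ and $d=8$ respectively \cite{MS}. Thus $\AM(4)$ cannot be replaced by $\AM(3)$ in Theorem \ref{thm:four}.
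\end{example}

\section{Summary and concluding remarks}

The following results have been obtained.
\begin{itemize}
\item A linear code with dual distance $d$, other than a binary even-weight code, has at least $d-cp\log d$ nonzero weights (Theorem \ref{thm:main}). The same number bounds from below the covering radius of completely regular linear codes of minimum distance $d$, other than binary repetition codes (Corollary \ref{cor:CR}).
\item A long code with large dual distance $d$ and at most $d$ nonzero weights is divisible by $p^2$ (Theorem \ref{thm:div}).
\item The Assmus--Mattson theorem gives strength $O(\log d)$ for all nontrivial binary codes, and strength $O(p\log d)$ for divisible or long nonbinary codes (Theorem \ref{thm:AM}).
\item It applies with $t=4$ to no infinite family of binary codes that contain the all-one vector and have bounded dual distance (Theorem \ref{thm:four}).
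\end{itemize}

We have not proved that the Assmus--Mattson theorem never gives a nontrivial $6$-design. The constants $c$ and $c'$ are effective but have not been optimised, and we do not know whether the term $cp\log d$ can be replaced by an absolute constant. Theorem \ref{thm:AM} does not cover short nonbinary codes whose weights have no common divisor, such as the codes of length $q+1$ in \cite{DTT}. Finally, the proof of Theorem \ref{thm:four} shows that the hypothesis of a word of weight at least $n-3$ could be dropped if no three consecutive polynomials $P_j$ had a common root. We leave this question open.

\end{document}
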